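# Short proofs of the Kao–Ma–Sipser–Yin theorems on ray search

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kao, Ma, Sipser and Yin determined the optimal competitive ratio for searching $w$ rays with one randomized robot, and with $\lambda<w$ deterministic robots. We give short, self-contained proofs of both theorems for arbitrary strategies. Earlier proofs of the randomized lower bound first reduce to strategies that visit the rays cyclically. Ours needs no such reduction: we apply one elementary inequality to each excursion of the robot, and the sum telescopes. The deterministic lower bound follows from a direct count of the distance travelled.

## 1. Introduction

### The problem

There are $w\ge2$ rays with a common origin, and a goal at an unknown point on one of them. There are $\lambda$ robots, which start at the origin and move continuously. They may move simultaneously, share rays, and turn anywhere. We measure *time* by the total distance travelled by all robots.

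A *strategy* is the motion made as long as the goal has not been found. A randomized strategy is a random such motion. Let $T_a(x)$ be the first time at which the point at distance $x$ on ray $a$ is visited. A strategy has *competitive ratio* $c$ if
$$\mathbb E\,T_a(x)\le cx+o(x)\qquad\text{for every ray }a.$$
Let $D(w,\lambda)$ and $R(w,\lambda)$ be the optimal deterministic and randomized ratios. Put
$$P(r)=1+r+\dots+r^{w-1},\qquad C_w=\min_{r>1}\frac{P(r)}{\ln r}.$$
The minimum exists because the quotient tends to infinity at both ends of $(1,\infty)$.

Kao, Ma, Sipser and Yin [KMSY] prove two optimality theorems.

**Theorem 1** ([KMSY, Theorem 3.3], with the upper bound from [KRT]).
$$R(w,1)=1+\frac2w\,C_w .$$

**Theorem 2** ([KMSY, Theorem 2.1]). For $1\le\lambda<w$,
$$D(w,\lambda)=\lambda+2\,\frac{(w-\lambda+1)^{w-\lambda+1}}{(w-\lambda)^{w-\lambda}}.$$

### Previous work

Beck and Newman [BN] solved the case of two rays. Gal [G1, G2] and Baeza-Yates, Culberson and Rawlins [BCR] solved the deterministic case with one robot. Randomized geometric search on $w$ rays was analysed by Gal [G2] and by Kao, Reif and Tate [KRT], who conjectured Theorem 1.

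The proof of the lower bound in Theorem 1 given in [KMSY] has three parts.

1. **Reduction to cyclic strategies.** This was quoted from an unpublished manuscript. Ma and Yin [MY] supplied a full proof in October 2026. They obtain an optimal strategy against a fixed goal distribution by compactness. They then make it cyclic using a stationarity condition, a deletion argument and two exchange arguments.
2. **A bound for cyclic strategies** in terms of an infinite series, quoted from [KRT].
3. **An estimate for that series** [KMSY, Theorem 3.4], proved through eight lemmas.

Schuierer [S] gave a simpler analysis using a goal distribution of bounded support. It also passes through cyclic strategies. The abstract of his report announces that some optimal strategy is cyclic. Ma and Yin describe his proof as relying on the cyclic assumption, and leave open whether optimal strategies against his distribution are cyclic.

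The proof of Theorem 2 in [KMSY] first puts the robots' motion in a normal form. It then uses a sequence of permutations to extract a one-robot search, makes that search cyclic, and invokes the lower bound of [BCR].

### What is new

The theorems are known, and the contribution is their proofs.

- **Section 2** replaces all three parts above by one calculus inequality (Lemma 3) and a telescoping sum. The argument does not need an optimal strategy to exist, and it uses nothing about the order in which the rays are visited.
- **Section 3** proves Theorem 2 by counting the periods during which a ray is occupied. It needs no normal form, no relabelling and no one-robot theorem.
- **Section 4** proves the series estimate [KMSY, Theorem 3.4] in a stronger, quantitative form, with one application of Jensen's inequality. Sections 2 and 3 do not use it.

No result from the search literature is assumed, but several ideas are borrowed. Averaging over an almost scale-invariant goal distribution is classical [BN, G2, KRT], and a truncated distribution is used in [S]. Kupavskii and Welzl [KW] used a potential built from searched depths and distance travelled for a deterministic problem. The quantity that telescopes in Section 2 is the logarithm of a potential of that kind. Sorting the turning depths appears in [KMSY], and the growth-rate argument in Section 3 is of a standard type. The optimal strategies are those of [KRT] and [KMSY], and we include their analysis for completeness.

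### A normalization

Suppose a strategy has ratio $c_0$, and let $c>c_0$. Then $\mathbb E\,T_a(x)\le cx$ for all large $x$. After changing the unit of length,
$$\mathbb E\,T_a(x)\le cx\qquad\text{for all rays $a$ and all }x\ge1. \tag{1}$$
For the lower bounds it therefore suffices to bound $c$ from below under (1). Restricting goals to integer distances would change nothing, since $T_a(x)\le T_a(\lceil x\rceil)$.

## 2. One randomized robot: proof of Theorem 1

### 2.1 The inequality

Let $r>1$ attain the minimum defining $C_w$. The derivative of the quotient vanishes there, so
$$rP'(r)=\frac{P(r)}{\ln r}=C_w. \tag{2}$$
Define the positive constants
$$v_0=\frac1{r-1},\qquad A=\frac{r^w}{r-1},\qquad B=(A-v_0)(1+v_0)=\frac{rP(r)}{r-1}.$$
Differentiating the identity $(r-1)P(r)=r^w-1$ gives $rP'(r)=wA-B$. Hence
$$wA-B=C_w. \tag{3}$$

**Lemma 3.** If $0<v\le u$, then
$$u-v\ \ge\ A\ln\frac uv-B\ln\Big(1+\frac1v\Big).$$

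*Proof.* Put $h(u)=u-A\ln u$ and $g(v)=h(v)-B\ln(1+1/v)$. We must show that $g(v)\le h(u)$.

The minimum of $h$ is $h(A)$. It equals $g(v_0)$, because by (2) and (3),
$$h(A)-g(v_0)=P(r)-wA\ln r+B\ln r=0.$$
Next, with $v_1=A-1-v_0$, the definition of $B$ gives
$$g'(v)=\frac{(v-A)(v+1)+B}{v(v+1)}=\frac{(v-v_0)(v-v_1)}{v(v+1)}.$$
Since $rP'(r)\le(w-1)P(r)$, equation (2) gives $(w-1)\ln r\ge1$. So $r^w\ge er>r+1$, and
$$v_1-v_0=\frac{r^w-r-1}{r-1}>0.$$
Thus $g$ increases up to $v_0$, decreases from $v_0$ to $v_1$, and increases afterwards. If $v\le v_1$, then $g(v)\le g(v_0)=h(A)\le h(u)$. If $v>v_1$, then $g(v)\le g(u)\le h(u)$. ∎

### 2.2 The lower bound

Assume (1) and fix $N>1$. Let $M=\max_aT_a(N)$. Then $\mathbb E M\le wcN$, so $M$ is finite almost surely. Fix an outcome of the random choices with $M<\infty$.

An *excursion* is a maximal time interval during which the robot is away from the origin. It stays on one ray. List in order of time the excursions that visit some new point at a distance in $(1,N]$. There are finitely many, say $n$, because each starts before time $M$ and lasts longer than $1$.

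Let $(p_j,x_j]$ be the set of distances in $(1,N]$ newly visited by the $j$th listed excursion. On each ray these intervals partition $(1,N]$, so
$$\sum_{j=1}^n\ln\frac{x_j}{p_j}=w\ln N. \tag{4}$$
Put $S_j=1+x_1+\dots+x_j$. Then $S_0=1$ and $S_n\le1+M$.

Suppose the $j$th excursion is on ray $a$, and let $x\in(p_j,x_j]$. Before reaching this point, the robot completes all earlier excursions and then walks at least $x$. So $T_a(x)\ge 2(S_{j-1}-1)+x$. Lemma 3, with $u=S_{j-1}/p_j$ and $v=S_{j-1}/x_j$, now gives
$$\int_{p_j}^{x_j}\frac{T_a(x)-x+2}{2x^2}\,dx\ \ge\ \frac{S_{j-1}}{p_j}-\frac{S_{j-1}}{x_j}\ \ge\ A\ln\frac{x_j}{p_j}-B\ln\frac{S_j}{S_{j-1}}.$$
Sum over $j$. The first terms on the right add up by (4), and the second terms telescope:
$$\sum_a\int_1^N\frac{T_a(x)-x+2}{2x^2}\,dx\ \ge\ wA\ln N-B\ln(1+M).$$

This holds for almost every outcome, so we may take expectations. On the left, the integrands are nonnegative, and we use Tonelli's theorem and (1). On the right, we use the concavity of the logarithm. The result is
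$$\frac{w(c-1)}2\ln N+w\ \ge\ wA\ln N-B\ln(1+wcN).$$
Divide by $\ln N$ and let $N\to\infty$. By (3),
$$\frac{w(c-1)}2\ \ge\ wA-B=C_w,$$
that is, $c\ge1+2C_w/w$. ∎

### 2.3 The upper bound

Choose $U\in[0,1)$ and $J\in\{0,\dots,w-1\}$ uniformly and independently. For $j=0,1,2,\dots$, walk to distance $r^{j+U}$ on ray $(j+J)\bmod w$ and return.

On a fixed ray $a$ the depths are $r^Y,r^{Y+w},r^{Y+2w},\dots$, with $Y$ uniform on $[0,w)$. So for $x\ge1$, the first depth on this ray that is at least $x$ equals $xr^Z$, with $Z$ uniform on $[0,w)$. The depths of all earlier excursions sum to less than $xr^Z/(r-1)$. Hence
$$\mathbb E\,T_a(x)\le x+\frac{2x}{r-1}\,\mathbb E\,r^Z=x+\frac{2x}{r-1}\cdot\frac{r^w-1}{w\ln r}=\Big(1+\frac2wC_w\Big)x.$$
This completes the proof of Theorem 1. ∎

*Remark.* This strategy explains the constants in Lemma 3. Along it, without the cutoff $N$, the pair $(S_{j-1}/p_j,\ S_{j-1}/x_j)$ tends to $\big(r^w/(r-1),\ 1/(r-1)\big)$. The coefficients $A$ and $B$ are the ones for which the two sides of the lemma have the same gradient at that point.

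## 3. Several deterministic robots: proof of Theorem 2

Put $k=w-\lambda\ge1$. Differentiation shows that
$$\min_{\rho>1}\frac{\rho^{k+1}}{\rho-1}=\frac{(k+1)^{k+1}}{k^k},\qquad\text{attained at }\rho=\frac{k+1}k. \tag{5}$$

### 3.1 The lower bound

Assume (1). A *session* on a ray is a maximal time interval during which at least one robot is on that ray, the origin excluded. At most $\lambda$ sessions are in progress at any time. We charge all travel on a ray to the current session of that ray.

The *depth* of a session that ends is the greatest distance reached on its ray during the session. Such a session costs at least twice its depth, since some robot walks there from the origin and back. Call a session a *record* if it ends, and its depth exceeds both $1$ and the depth of every earlier session on its ray.

Fix $x>1$, and let $\sigma_a$ be the session in which distance $x$ is first reached on ray $a$. By (1), all $w$ of these sessions have reached distance $x$ by time $cx$. Therefore:

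- **(a)** Every record of depth less than $x$ has ended by time $cx$, because it precedes the session $\sigma_a$ of its ray.
- **(b)** At least $k$ of the sessions $\sigma_a$ have ended by time $cx$, because at most $\lambda$ are still in progress. Those that have ended are records of depth at least $x$.

By (a), only finitely many records have depth below any given $x$, since each costs more than $2$. By (b), the record depths are unbounded. So we can sort all record depths, with multiplicity, as $s_1\le s_2\le\cdots$. In this section put $S_i=s_1+\dots+s_i$.

Take $x>s_i$. The records in (a), together with $k$ of those in (b), are at least $i+k$ distinct records. They cost at least $2S_{i+k}$ by time $cx$. Each of the other $\lambda$ sessions $\sigma_a$ has cost at least $x$ by then. Hence $cx\ge 2S_{i+k}+\lambda x$. Letting $x$ decrease to $s_i$ gives
$$S_{i+k}\le Ks_i,\qquad\text{where }K=\frac{c-\lambda}2 .$$

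For $i\ge2$ put $q_i=S_i/S_{i-1}>1$. Dividing the last inequality by $S_i$ gives
$$q_{i+1}q_{i+2}\cdots q_{i+k}\le K\Big(1-\frac1{q_i}\Big).$$
In particular $1<q_{i+1}\le K$, so $\rho=\liminf q_i$ lies in $[1,K]$. Taking the lower limit of both sides yields $\rho^k\le K(1-1/\rho)$. This forces $\rho>1$ and $K\ge\rho^{k+1}/(\rho-1)$. By (5),
$$c\ge\lambda+2\,\frac{(k+1)^{k+1}}{k^k}.\qquad∎$$

### 3.2 The upper bound

Let $\rho=(k+1)/k$. One robot searches $k+1$ of the rays cyclically, going to depth $\rho^j$ in excursion $j=0,1,2,\dots$. At each moment, let $z$ be the largest distance to which all these $k+1$ rays have been searched. Each of the other $\lambda-1$ robots has its own ray, and advances so as to stay at distance $z$.

Let $\rho^i<x\le\rho^{i+1}$ with $i\ge0$. Then $z$ reaches $x$ when the first robot reaches distance $x$ in excursion $i+k+1$. At that moment all $w$ rays have been searched to distance $x$, and the total distance travelled is
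$$\lambda x+2\sum_{j=0}^{i+k}\rho^j\ \le\ \Big(\lambda+\frac{2\rho^{k+1}}{\rho-1}\Big)x.$$
By (5), this matches the lower bound and completes the proof of Theorem 2. ∎

## 4. The series estimate

For $\epsilon>0$ and a positive sequence $s=(s_i)_{i\ge0}$ with $s_0=1$, let
$$G_w(\epsilon,s)=\epsilon\sum_{i\ge0}\frac{s_i+\dots+s_{i+w-1}}{s_i^{1+\epsilon}}.$$
Theorem 3.4 of [KMSY] states that $\sup_{\epsilon>0}\inf_sG_w(\epsilon,s)\ge C_w$. There the infimum is over sequences that also satisfy $s_{i+w}>s_i$ and $s_i\to\infty$. That theorem follows by letting $\epsilon\to0$ in the next bound, which needs neither condition.

**Proposition 4.** For every $\epsilon>0$ and every positive sequence $s$ with $s_0=1$,
$$G_w(\epsilon,s)\ge(\epsilon^\epsilon C_w)^{1/(1+\epsilon)}.$$

*Proof.* Write $G=G_w(\epsilon,s)$, which we may assume is finite. Put $b_i=s_i^{-\epsilon}$ and $W=\sum_ib_i\le G/\epsilon$. For $0\le j<w$, the term $i=0$ of the series shows that $s_j\le G/\epsilon$. Hence $b_j\ge\beta$, where $\beta=(\epsilon/G)^\epsilon$. Let $\rho=e^{\beta/(\epsilon W)}>1$.

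Apply Jensen's inequality to the convex function $y^{-1/\epsilon}$ with weights $b_i/W$, and then use $1-y\le e^{-y}$. For $0\le j<w$ this gives
$$\sum_{i\ge0}\frac{s_{i+j}}{s_i^{1+\epsilon}}=\sum_{i\ge0}b_i\Big(\frac{b_{i+j}}{b_i}\Big)^{-1/\epsilon}\ge W\Big(1-\frac{b_0+\dots+b_{j-1}}W\Big)^{-1/\epsilon}\ge W\rho^j.$$
Summing over $j$, we get
$$G\ge\epsilon WP(\rho)=\beta\,\frac{P(\rho)}{\ln\rho}\ge\Big(\frac\epsilon G\Big)^\epsilon C_w,$$
which rearranges to the claim. ∎

## References

- **[BCR]** R. A. Baeza-Yates, J. C. Culberson and G. J. E. Rawlins, Searching in the plane, *Information and Computation* 106 (1993), 234–252.
- **[BN]** A. Beck and D. J. Newman, Yet more on the linear search problem, *Israel Journal of Mathematics* 8 (1970), 419–429.
- **[G1]** S. Gal, Minimax solutions for linear search problems, *SIAM Journal on Applied Mathematics* 27 (1974), 17–30.
- **[G2]** S. Gal, *Search Games*, Academic Press, 1980.
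- **[KMSY]** M.-Y. Kao, Y. Ma, M. Sipser and Y. Yin, Optimal constructions of hybrid algorithms, *Journal of Algorithms* 29 (1998), 142–164. Theorem numbers refer to arXiv:cs/0101028.
- **[KRT]** M.-Y. Kao, J. H. Reif and S. R. Tate, Searching in an unknown environment: an optimal randomized algorithm for the cow-path problem, *Information and Computation* 131 (1996), 63–79.
- **[KW]** A. Kupavskii and E. Welzl, Lower bounds for searching robots, some faulty, arXiv:1707.05077.
- **[MY]** Y. Ma and Y. L. Yin, On the cyclic assumption of the cow-path search algorithm, arXiv:2610.10253 (2026).
- **[S]** S. Schuierer, A lower bound for randomized searching on $m$ rays, in *Computer Science in Perspective*, LNCS 2598, Springer, 2003, 264–277. Earlier version: Technical Report 111, Department of Computer Science, University of Freiburg, 1998.
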